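\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\title{When is the Frankl-Pach upper bound asymptotically tight?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How close to the Frankl-Pach bound $\binom nd$ can a $(d+1)$-uniform set system in $[n]$ with VC-dimension at most $d$ come? Good estimates are known when $d$ is fixed and $n$ is large. Over the whole range $d\ge2$, $n\ge 2d+2$, the best upper bound has been $\binom nd-1$, due to Ge, Xu, Yip, Zhang and Zhao.

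In this paper, we determine exactly when the Frankl-Pach bound is asymptotically tight. It can be lowered by a constant factor whenever $n/d$ stays away from $2$ and $\infty$, while a new construction shows that it is asymptotically tight as $n/d\to2$. We also prove the upper bound $\binom{n-1}{d}+10^4\binom{n}{d-2}$ in the whole range. Its second term is best possible up to an absolute constant factor.
\end{abstract}

\section{Introduction}
The \emph{VC-dimension} measures the complexity of a set system through its traces on subsets of the ground set. It originates in learning theory and has become a standard parameter in extremal combinatorics.

\begin{defn}
For $\cF\subseteq2^V$ and $S\subseteq V$, let $\cF|_S=\{F\cap S:F\in\cF\}$. The set $S$ is \emph{shattered} if $\cF|_S=2^S$. The \emph{VC-dimension} of $\cF$ is the maximum size of a shattered set.
\end{defn}

For set systems with no restriction on the sizes of their members, the extremal problem is settled by the Sauer-Shelah lemma.

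\begin{lemma}[\cite{Sauer,Shelah,VC}]\label{lem:Sauer}
If $\cF\subseteq 2^V$ has VC-dimension at most $d$, then $|\cF|\le\sum_{i=0}^d\binom{|V|}{i}$.
\end{lemma}

The uniform problem is still open. Write $M_d(n)$ for the maximum size of a family $\cF\subseteq\binom{[n]}{d+1}$ with VC-dimension at most $d$. The basic estimate is due to Frankl and Pach.

\begin{theorem}[\cite{FP}]\label{thm:FP}
For $n\ge d+1$, we have $M_d(n)\le\binom nd$.
\end{theorem}

Equality holds for $n=2d+1$, and a star shows that $M_d(n)\ge\binom{n-1}{d}$. For $d\ge2$ and $n\ge2d+2$, later work has gone in three directions.
\begin{enumerate}
\item[(1)] Ahlswede and Khachatrian~\cite{AK} proved that $M_d(n)\ge\binom{n-1}{d}+\binom{n-4}{d-2}$. Wang, Xu and Zhang~\cite{WXZ} showed that this is exact for $d=2$ and $n\ge7$. For $d\ge3$, larger families were found by Tran and Xu~\cite{TX} and by Zhao and Ge~\cite{ZG}.
\item[(2)] For fixed $d$ and large $n$, Mubayi and Zhao~\cite{MZ} saved a logarithmic term in Theorem~\ref{thm:FP} when $d$ is a prime power. Chao, Xu, Yip and Zhang~\cite{CXYZ} proved $M_d(n)\le\binom{n-1}{d}+O_d(n^{d-1-\frac1{4d-2}})$, and Yang and Yu~\cite{YY} reduced the error term to $O_d(n^{d-2})$.
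\item[(3)] With no further assumption on $n$ and $d$, Ge, Xu, Yip, Zhang and Zhao~\cite{GXYZZ} proved $M_d(n)\le\binom nd-1$. Zhao and Ge~\cite{ZG2} recently extended this strict inequality to larger uniformities.
\end{enumerate}

Our main theorem estimates the gap $\binom nd-M_d(n)$ in the whole range. Because of the star, this gap is at most $\binom{n-1}{d-1}$. We measure the distance from the equality case $n=2d+1$ by
\[
\eps=\eps(n,d):=\frac{n-2d-1}{n},\qquad\text{so that}\qquad \frac1n\le\eps<1 .
\]

\begin{theorem}\label{thm:Main}
There are absolute constants $c,C>0$ such that for all $d\ge2$ and $n\ge2d+2$,
\[
c\,\eps^5\binom{n-1}{d-1}\ \le\ \binom nd-M_d(n)\ \le\ C\,\frac{(\log\log(20/\eps))^2}{\log(20/\eps)}\binom{n-1}{d-1}.
\]
\end{theorem}

Since $\binom{n-1}{d-1}=\frac dn\binom nd$, it follows that along any sequence of such pairs $(n,d)$,
\[
M_d(n)=(1-o(1))\binom nd\qquad\text{if and only if}\qquad\min\Big\{\frac dn,\ \eps\Big\}\to0 .
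\]
For example, when $n=3d$ the Frankl-Pach bound is too large by a constant factor. In contrast, a family of VC-dimension at most $d$ can contain a $1-o(1)$ fraction of $\binom{[2d+2]}{d+1}$, where the Ahlswede-Khachatrian family contains a $\frac9{16}+o(1)$ fraction.

One ingredient of Theorem~\ref{thm:Main} is the following strengthening of the theorem of Yang and Yu, in which the constant no longer depends on $d$.

\begin{theorem}\label{thm:Second}
For all $d\ge2$ and $n\ge2d+2$, we have $M_d(n)\le\binom{n-1}{d}+10^4\binom{n}{d-2}$.
\end{theorem}

In this range $\binom n{d-2}\le16\binom{n-4}{d-2}$. Together with~\cite{AK}, Theorem~\ref{thm:Second} therefore determines $M_d(n)-\binom{n-1}{d}$ up to an absolute constant factor for every $d\geq 2$ and $n\geq 2d+2$. We have not optimized the constants.

Section~\ref{sec:Warm} contains a short eigenvalue argument that already improves on $\binom nd-1$. We prove Theorem~\ref{thm:Second} in Section~\ref{sec:Second}, using random partitions and entropy. We prove Theorem~\ref{thm:Main} in Section~\ref{sec:Main}, using compressions, random projections and a construction from nested majorities.

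\medskip
\noindent{\bf Notations.} Throughout, $d\ge2$, $n\ge2d+2$ and $k=d+1$. Logarithms are natural, and $\binom mj=0$ for $j<0$. We abbreviate $A\cup\{u\}$ to $A+u$ and $A\setminus\{u\}$ to $A-u$. Polynomials are evaluated on sets through characteristic vectors, and $x_S=\prod_{j\in S}x_j$. For $B\subseteq S$, let
\[
f_{S,B}=x_B\prod_{j\in S\setminus B}(x_j-1)=\sum_{B\subseteq S'\subseteq S}(-1)^{|S\setminus S'|}x_{S'}.
\]
This polynomial vanishes on every set $A$ with $A\cap S\ne B$.

\section{Warm-up: a first gap via eigenvalues}\label{sec:Warm}
We need a version of Theorem~\ref{thm:FP} for three consecutive layers. Bounds of this type are known~\cite{FHR}, and we include the short proof.

\begin{lemma}\label{lem:Three}
Suppose that $\cT\subseteq2^{[m]}$ has VC-dimension at most $d$, and that its members have sizes in $\{d-1,d,d+1\}$. Then $|\cT|\le\binom md+\binom m{d-1}+\binom m{d-2}$.
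\end{lemma}
\begin{proof}
If $|S|>d$, then some $f_{S,B}$ vanishes on $\cT$, which expresses $x_S$ by monomials of lower degree. Hence the monomials $x_S$ with $|S|\le d$ span $\mathbb R^{\cT}$.

Let $Q(z)=(z-d+1)(z-d)(z-d-1)$. The polynomial $x_S\,Q(x_1+\dots+x_m)$ vanishes on $\cT$. Its multilinearization is $Q(|S|)x_S$ plus a combination of monomials of degrees $|S|+1$, $|S|+2$ and $|S|+3$. As $Q(|S|)\ne0$ for $|S|\le d-3$, we can eliminate the degrees $0,1,\dots,d-3$ in turn. So the monomials of degrees $d-2$, $d-1$ and $d$ span $\mathbb R^{\cT}$.
\end{proof}

\begin{prop}\label{prop:Eigen}
We have
\[
\binom nd-M_d(n)\ge\frac{n-2d-1}{(n-1)(n-d)}\binom{n-1}{d-1}\ge\frac{\eps}{n}\binom{n-1}{d-1}.
\]
\end{prop}
\begin{proof}
Let $\cF$ be extremal. Put $g=n-2d-1$ and $\Delta=\binom nd-|\cF|\ge0$. For distinct $u,v\in[n]$, let $e_{uv}$ be the number of pairs of members with symmetric difference $\{u,v\}$. The trace of $\cF$ on $[n]\setminus\{u,v\}$ has size $|\cF|-e_{uv}$. By Lemma~\ref{lem:Three}, this size is at most $\binom nd-\binom{n-2}{d-1}$, so $e_{uv}\ge\binom{n-2}{d-1}-\Delta$. Thus the number $e$ of edges that $\cF$ spans in the Johnson graph $J(n,k)$ satisfies
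\[
2e\ge n(n-1)\left(\binom{n-2}{d-1}-\Delta\right)=d(n-d)\binom nd-n(n-1)\Delta .
\]

The graph $J(n,k)$ is $k(n-k)$-regular, and its second largest eigenvalue is $k(n-k)-n$ (see~\cite{BH}). Let $\mu=|\cF|/\binom nk$. Decomposing the indicator of $\cF$ into a constant and a function of mean zero gives
\[
2e\le\big(k(n-k)-n(1-\mu)\big)|\cF|.
\]
Here $k(n-k)=d(n-d)+g$, and $1-\mu\ge\frac{g}{n-d}$ by Theorem~\ref{thm:FP}. Therefore
\[
2e\le\Big(d(n-d)-\frac{dg}{n-d}\Big)\binom nd .
\]
Comparing the two bounds gives $n(n-1)\Delta\ge\frac{dg}{n-d}\binom nd=\frac{ng}{n-d}\binom{n-1}{d-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Second}}\label{sec:Second}
Let $\cF\subseteq\binom{[n]}{d+1}$ have VC-dimension at most $d$, and put $N=\binom n{d-2}$. For each $F\in\cF$, fix a largest set $B_F\subsetneq F$ that is missing from $\cF|_F$. We call it the \emph{certificate} of $F$, and we put $R_F=F\setminus B_F$. This choice has two consequences.
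\begin{enumerate}
\item[(A)] Every member of $\cF$ that contains $B_F$ meets $R_F$.
\item[(B)] For each $Q\subsetneq R_F$, there is a set $T$ disjoint from $F$ with $|T|=|Q|$ and $(F\setminus Q)\cup T\in\cF$.
\end{enumerate}
Split $\cF$ into $\cF_1$, $\cF_2$ and $\cF_{\ge3}$ according to the value of $|R_F|$.

Largest certificates were used in~\cite{CXYZ,YY}, and our outline follows Yang and Yu~\cite{YY}. We discard $\cF_{\ge3}$, and then show that conflicts within $\cF_2$ force many $d$-sets to lie outside the shadow. In~\cite{YY} these steps rely on the sunflower lemma and on double counting, and both lose factors depending on $d$. The next two lemmas avoid these losses.

\subsection{Small certificates via random partitions}
\begin{lemma}\label{lem:Small}
We have $|\cF_{\ge3}|\le6886N$.
\end{lemma}
\begin{proof}
For $j\in\{0,1,2\}$, let
\[
\cH_j=\{F\setminus Q:\ F\in\cF_{\ge3},\ Q\subseteq R_F,\ |Q|=j\}.
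\]
For each $H\in\cH_j$, fix one representation $H=F_H\setminus Q_H$ and a set $T_H$ given by (B). The sets $H,Q_H,T_H$ are pairwise disjoint. Given a partition $[n]=X\cup Y\cup Z$, call $H$ \emph{selected} if $H\subseteq X$, $Q_H\subseteq Y$ and $T_H\subseteq Z$.

\begin{claim}
At most $\binom{|X|}{d-2}+\sum_{j<i\le2}|\cH_i\cap2^X|$ members of $\cH_j$ are selected.
\end{claim}
\begin{poc}
Let $H,H'\in\cH_j$ be selected and write $B=B_{F_H}$. Since $H'\cup T_{H'}\in\cF$, we have
\[
H'\cap H=(H'\cup T_{H'})\cap(H\cup Q_H)\ne B .
\]
So $f_{H,B}$ vanishes on all selected members of $\cH_j$. As a function on these sets, $x_H$ is the indicator of $H$. This indicator is therefore a linear combination of the monomials $x_S$ with $B\subseteq S\subsetneq H$.

If $|S|\ge d-1$, then $S\in\cH_i\cap2^X$ for some $i$ with $j<i\le2$. If $|S|\le d-2$, then on the $(d+1-j)$-subsets of $X$ we have
\[
\binom{d+1-j-|S|}{d-2-|S|}\,x_S=\sum_{S\subseteq L\in\binom X{d-2}}x_L ,
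\]
and the coefficient on the left is nonzero. The claim follows by comparing dimensions.
\end{poc}

Put each point into $X$, $Y$ or $Z$ independently and uniformly. A member of $\cH_j$ is selected with probability $3^{-(d+1+j)}$. Taking expectations in the claim gives
\[
|\cH_j|\le3^{j+3}N+\sum_{j<i\le2}3^{i+j}|\cH_i| .
\]
Hence $|\cH_2|\le243N$ and $|\cH_1|\le81N+27|\cH_2|\le6642N$. Finally, the claim with $j=0$ and $X=[n]$ gives $|\cF_{\ge3}|\le N+|\cH_1|+|\cH_2|\le6886N$.
\end{proof}

\subsection{An entropy inequality}
The next lemma is a local analogue of the four functions theorem~\cite{AD}. Couplings and entropy were used to prove that theorem in~\cite{GRST}, and entropy-optimal couplings on graphs appear in~\cite{Samson}. We write $\HH$ for Shannon entropy. Two sets of equal size are \emph{adjacent} if their symmetric difference has size two.

\begin{lemma}\label{lem:Entropy}
Let $\cR,\cB\subseteq\binom{[n]}{h}$ be disjoint families. Suppose that the adjacent pairs in $\cR\times\cB$ have $N_\cap$ distinct intersections and $N_\cup$ distinct unions. Then every random adjacent pair $(K,K')\in\cR\times\cB$ satisfies
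\[
\HH(K)+\HH(K')\le\log N_\cap+\log N_\cup .
\]
\end{lemma}
\begin{proof}
The statement involves only the two marginals. By compactness, we may assume that $\HH(K,K')$ is maximum among all distributions on adjacent pairs with these marginals. Put $L=K\cap K'$ and $U=K\cup K'$, and define $x,y$ by
\[
K=L+x=U-y,\qquad K'=L+y=U-x .
\]

Resample $x$ and $y$ independently from their conditional distributions given $L$. This preserves the distributions of $K$ and $K'$. The new sets are distinct because $\cR\cap\cB=\emptyset$, so they are adjacent with intersection $L$. The new pair has entropy $\HH(L)+\HH(x\mid L)+\HH(y\mid L)$. By maximality, $x$ and $y$ were already conditionally independent given $L$. The same argument shows that they are conditionally independent given $U$. Thus
\begin{equation}\label{eq:Indep}
\HH(K,K')=\HH(L)+\HH(x\mid L)+\HH(y\mid L)=\HH(U)+\HH(x\mid U)+\HH(y\mid U).
\end{equation}
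Conditional independence also gives
\[
\HH(x\mid K)\ge\HH(x\mid K,y)=\HH(x\mid U,y)=\HH(x\mid U)
\]
and $\HH(y\mid K,x)=\HH(y\mid L,x)=\HH(y\mid L)$. By the chain rule and symmetry,
\begin{align*}
\HH(K,K')&\ge\HH(K)+\HH(x\mid U)+\HH(y\mid L),\\
\HH(K,K')&\ge\HH(K')+\HH(y\mid U)+\HH(x\mid L).
\end{align*}
Adding these and using~\eqref{eq:Indep}, we get $\HH(K)+\HH(K')\le\HH(L)+\HH(U)\le\log N_\cap+\log N_\cup$.
\end{proof}

\subsection{An almost injective map}
By (A), a certificate of size $d$ lies in exactly one member of $\cF$.

A $(d-1)$-set $K$ is the certificate of at most four members. To see this, consider the graph $\{uv:K+u+v\in\cF\}$. If $B_F=K$, then $R_F$ is an edge, and it is a vertex cover by (A). By (B), neither of its two vertices is a cover, so the graph has no cover of size one. A cover of size two contains an end of a fixed edge, and then an end of a fixed edge that avoids this vertex. So there are at most four such covers.

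By Lemma~\ref{lem:Small}, we may assume that $|\cF_1|+|\cF_2|\ge\binom{n-1}{d}$. Let $\cU$ be the family of $d$-sets that are not certificates. Then
\[
|\cU|=\binom nd-|\cF_1|\le\binom{n-1}{d-1}+|\cF_2|\le5\binom n{d-1}.
\]
Call $F\in\cF_2$ \emph{bad} for a point $w\notin F$ if $B_F+w\in\cU$. There are at most $4d|\cU|$ such pairs $(F,w)$. So we can fix a point $w$ for which the number of bad members is at most
\[
\frac{20d}{n}\binom n{d-1}=\frac{20d}{d-1}\binom{n-1}{d-2}\le40N .
\]

Let $\cG$ consist of the members of $\cF_2$ that avoid $w$ and are not bad. If $F\in\cG$ and $K=B_F$, then $K+w$ lies in a unique member of $\cF$, which we write as $K+w+a(K)$. By (A), we have $a(K)\in R_F$. On the members of $\cF_1\cup\cF_2$ that are not bad, define
\[
\psi(F)=\begin{cases}F-w,&\text{if }w\in F,\\ B_F,&\text{if }w\notin F\text{ and }F\in\cF_1,\\ F-a(B_F),&\text{if }F\in\cG.\end{cases}
\]
Each $\psi(F)$ is a $d$-subset of $F$ that avoids $w$. The first rule is injective, and its images satisfy $\psi(F)+w\in\cF$. An image under the second rule lies in no other member. An image under the third rule satisfies $\psi(F)+w\notin\cF$, by the uniqueness of $a(B_F)$. Hence two distinct members with the same image both belong to $\cG$.

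From each fibre of $\psi$, choose as many disjoint pairs as possible, and let $P$ be the total number of chosen pairs. Let $\Lambda$ be the number of $d$-subsets of $[n]-w$ that lie in no member of $\cF$. Then
\begin{equation}\label{eq:Count}
|\cF_1|+|\cF_2|\le\binom{n-1}{d}-\Lambda+2P+40N .
\end{equation}

\begin{claim}\label{claim:Pairs}
We have $2P\le2048N+\Lambda$.
\end{claim}
\begin{poc}
Assume $P>0$. Let $\{F,F'\}$ be a chosen pair with image $H$. Then $a(B_F)\ne a(B_{F'})$, so $B_F$ and $B_{F'}$ are distinct $(d-1)$-subsets of $H$. In particular they are adjacent, and $R_F\cap R_{F'}=\emptyset$.

Colour the points red and blue uniformly at random. With probability $1/8$, one of $R_F,R_{F'}$ is entirely red and the other is entirely blue. Fix a colouring in which this happens for $p\ge P/8$ of the chosen pairs. Call each of the $2p$ members $F$ of these pairs red or blue, according to the colour of $R_F$. Let $\cR$ and $\cB$ be the families of certificates of the red and the blue members, respectively. They are disjoint, since $a(K)$ is red for $K\in\cR$ and blue for $K\in\cB$.

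Consider any red member $F$ and blue member $F'$ with adjacent certificates. Then $U=B_F\cup B_{F'}$ is a $d$-subset of $[n]-w$. Suppose that $U$ lies in a member of $\cF$. By (A), this member meets both of the disjoint sets $R_F$ and $R_{F'}$. It has only one point outside $U$, so $U$ meets one of them. Thus $U=B_F+y$ with $y\in R_F$, or $U=B_{F'}+y$ with $y\in R_{F'}$. There are at most $4p$ sets of this form in total. In the notation of Lemma~\ref{lem:Entropy}, we get $N_\cup\le4p+\Lambda$, and clearly $N_\cap\le N$.

Now pick one of the $p$ pairs uniformly, and let $(K,K')\in\cR\times\cB$ be its certificates. Each of $K,K'$ takes any given value with probability at most $4/p$, so each has entropy at least $\log(p/4)$. Lemma~\ref{lem:Entropy} gives $(p/4)^2\le N(4p+\Lambda)$, and hence $p\le64N+4\sqrt{N\Lambda}$. Therefore
\[
2P\le16p\le1024N+64\sqrt{N\Lambda}\le2048N+\Lambda .\qedhere
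\]
\end{poc}

Lemma~\ref{lem:Small}, inequality~\eqref{eq:Count} and Claim~\ref{claim:Pairs} give $|\cF|\le\binom{n-1}{d}+8974N$. This proves Theorem~\ref{thm:Second}.

\section{Proof of Theorem~\ref{thm:Main}}\label{sec:Main}
Theorem~\ref{thm:Second} bounds the gap from below when $n/d$ is large, and Proposition~\ref{prop:Eigen} does so when $\eps$ is very small. The first two subsections treat the remaining range. The third gives the construction.

\subsection{Gaining edges under compression}
An \emph{edge} of a family $\cT\subseteq2^X$ in \emph{direction} $x$ is a pair $\{A,A+x\}\subseteq\cT$ with $x\notin A$. Let $e(\cT)$ be the total number of edges. Put
\[
\Phi_m=\sum_{j=0}^d\binom mj,\qquad d_m=\frac1{\Phi_m}\sum_{j=0}^dj\binom mj .
\]
Refining a compression argument of Haussler~\cite{Haussler}, Rubinstein, Bartlett and Rubinstein~\cite{RBR} proved that $e(\cT)\le d_{|X|}|\cT|$ if $\cT$ has VC-dimension at most $d$. We follow their proof and keep track of the edges gained in the top layer.

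\begin{lemma}\label{lem:Edges}
Let $|X|=m\ge k$. Suppose that $\cT\subseteq2^X$ has VC-dimension at most $d$ and no member of size greater than $k$. Then
\[
e(\cT)\le d_m|\cT|-\left(\Big|\cT\cap\binom Xk\Big|-\binom{m-1}{d}\right).
\]
\end{lemma}
\begin{proof}
The \emph{compression} at $x$ replaces each member $A\ni x$ by $A-x$, unless $A-x$ is already a member. It preserves the size of the family and does not increase the VC-dimension (see~\cite{Haussler}). A finite sequence of compressions turns $\cT$ into a down-closed family $\cD$, whose members must have size at most $d$. The density of $\cD$ in $\binom Xj$ is non-increasing in $j$, so the average size of its members is at most $d_m$. Thus
\[
e(\cD)=\sum_{D\in\cD}|D|\le d_m|\cT|.
\]

Consider a single compression, say at $x$. It preserves the number of edges in direction $x$. Every other edge lies in a unique square $\{H,H+x,H+y,H+x+y\}$ with $y\neq x$ and $x,y\notin H$. Suppose that the current family contains $\alpha$ of the sets $H,H+x$ and $\beta$ of the sets $H+y,H+x+y$. The square has at most $\min\{\alpha,\beta\}$ edges in direction $y$ before the compression, and exactly $\min\{\alpha,\beta\}$ afterwards. So no square loses an edge, and a square whose only members are $H+x$ and $H+y$ gains one.

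No set of size at least $k$ is ever created. Each $k$-set $F\in\cT$ is replaced at some step by a set $H_F=F-x$. Call $F$ \emph{free} if, just before this step, no other $k$-set of the current family contains $H_F$. If $F$ is not free, then some $H_F+y$ with $y\ne x$ is present, while $H_F$ and $H_F+x+y$ are absent. So a square with bottom $H_F$ gains an edge. Sets replaced at the same step give different squares. Hence at most $e(\cD)-e(\cT)$ of the $k$-sets are not free.

It remains to show that at most $\binom{m-1}{d}$ sets are free. List the free sets in order of replacement, breaking ties arbitrarily. Then $H_F$ lies in no later set of the list. So the boundaries $\partial F=\sum_{x\in F}[F-x]$ of the free sets are linearly independent over $\mathbb F_2$. On the other hand, fix $z\in X$. For a $k$-set $F\not\ni z$, the identity $\partial\partial(F+z)=0$ expresses $\partial F$ by boundaries of $k$-sets containing $z$. Thus the boundaries of all $k$-subsets of $X$ span a space of dimension at most $\binom{m-1}{d}$.
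\end{proof}

\subsection{A constant factor via random projections}
If $\cF$ nearly attains the Frankl-Pach bound, then after a few random points are deleted, its trace nearly attains the Sauer-Shelah bound. We show that further deletions would push the trace above that bound.

\begin{prop}\label{prop:Linear}
There are absolute constants $\eta,C_0>0$ such that $M_d(n)\le(1-\eta\eps^2)\binom nd$ whenever $n\le10^5d$ and $\eps^4n\ge C_0$.
\end{prop}
\begin{proof}
Let $\gamma=10^{-10}/4$ and $\eta=\gamma^2/8$, and let $C_0$ be large in terms of $\gamma$. Let $\cF$ be extremal, with $|\cF|=(1-\delta)\binom nd$. We may assume that $0\le\delta\le\gamma$. Put
\[
t_m=\frac{k}{m-d},\qquad\mu=\frac{|\cF|}{\binom nk}=(1-\delta)t_n,\qquad\rho_m=\frac{\mathbb E\,\big|\cF|_X\big|}{\Phi_m},
\]
where $X$ is a uniformly random $m$-subset of $[n]$. By Lemma~\ref{lem:Sauer}, we have $\rho_m\le1$.

We only consider integers $m$ with $(1-\gamma\eps)n\le m\le n$. They satisfy $m-2d-1\ge\eps n/2$, and so
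\begin{equation}\label{eq:Ratio}
t_m\le1-\frac\eps2,\qquad\binom m{j-1}\le t_m\binom mj\ \text{ for all }j\le k,\qquad\Phi_m\le\frac2\eps\binom mk .
\end{equation}
Moreover, $t_n-\frac kn=\frac{kd}{n(n-d)}\ge4\gamma$, while $\frac km-\frac kn\le\gamma$ and $\mu\ge t_n-\gamma$. Hence
\begin{equation}\label{eq:Excess}
\mu-\frac km\ge2\gamma .
\end{equation}

\begin{claim}\label{claim:Step}
For each such $m$, we have $\rho_{m-1}\ge\rho_m+\gamma\eps/n$.
\end{claim}
\begin{poc}
Every family $\cT$ on an $m$-set $X$ satisfies
\[
\sum_{x\in X}\big|\cT|_{X-x}\big|=m|\cT|-e(\cT).
\]
For the family of all sets of size at most $d$, this reads $m\Phi_{m-1}=(m-d_m)\Phi_m$. Now apply it to $\cT=\cF|_X$, use Lemma~\ref{lem:Edges}, and average over $X$. The expected number of $k$-sets in $\cF|_X$ is $\mu\binom mk$, and $\binom{m-1}{d}=\frac km\binom mk$. We obtain
\[
m\Phi_{m-1}\,\rho_{m-1}\ge(m-d_m)\Phi_m\,\rho_m+\Big(\mu-\frac km\Big)\binom mk .
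\]
Divide by $m\Phi_{m-1}$, which is at most $n\Phi_m$, and apply \eqref{eq:Ratio} and~\eqref{eq:Excess}.
\end{poc}

\begin{claim}\label{claim:Start}
Let $i=\lfloor\eta\eps^2n\rfloor$. Then $\rho_{n-i}\ge1-\delta-3\eta\eps^2$.
\end{claim}
\begin{poc}
Let $m=n-i$ and $\max\{0,k-i\}\le j\le k$. Choose a uniform $m$-set $X$, a uniform $j$-subset $A$ of $X$, and a uniform $(k-j)$-subset $A'$ of $[n]\setminus X$. Then $A\cup A'$ is a uniform $k$-set, so $A\in\cF|_X$ with probability at least $\mu$. Using~\eqref{eq:Ratio} twice, we get
\[
\rho_m\Phi_m\ge\mu\sum_{j=k-i}^k\binom mj\ge\frac\mu{t_m}\sum_{j=d-i}^d\binom mj\ge\frac\mu{t_m}\big(1-t_m^{\,i+1}\big)\Phi_m .
\]
Here $\mu/t_m=(1-\delta)\big(1-\frac i{n-d}\big)\ge1-\delta-2\eta\eps^2$. Since $e^{-z}\le2/z^2$ for $z>0$, we also have
\[
t_m^{\,i+1}\le e^{-\eta\eps^3n/2}\le\frac{8\eps^2}{(\eta\eps^4n)^2}\le\frac{8\eps^2}{(\eta C_0)^2}\le\eta\eps^2 .\qedhere
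\]
\end{poc}

Starting from $m=n-i$, we can apply Claim~\ref{claim:Step} at least $\gamma\eps n-i-1\ge\gamma\eps n/2$ times, where we use $\eps n\ge C_0$. This raises $\rho_m$ by at least $\gamma^2\eps^2/2=4\eta\eps^2$. Claim~\ref{claim:Start} now gives $1\ge1-\delta+\eta\eps^2$, as required.
\end{proof}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:Main}]
We have
\[
\binom n{d-2}=\frac{n(d-1)}{(n-d+1)(n-d+2)}\binom{n-1}{d-1}\le\frac{4d}{n}\binom{n-1}{d-1}.
\]
So if $n\ge10^5d$, then Theorem~\ref{thm:Second} gives a gap of at least $\frac35\binom{n-1}{d-1}$. If $n\le10^5d$ and $\eps^4n\ge C_0$, then Proposition~\ref{prop:Linear} gives a gap of at least $\eta\eps^2\binom{n-1}{d-1}$. If $\eps^4n<C_0$, then Proposition~\ref{prop:Eigen} gives a gap of at least $C_0^{-1}\eps^5\binom{n-1}{d-1}$.
\end{proof}

\subsection{A construction from nested majorities}
Let $s$ be a large odd integer. A \emph{chain} is a sequence $P_1\subset\dots\subset P_s\subseteq[n]$ with $|P_j|=s^{4j}$. For $A\subseteq[n]$, put
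\[
S_j(A)=|P_j\cap A|-|P_j\setminus A| .
\]
For $0\le i\le s$, we say that $A$ has \emph{type $i$} in this chain if $S_j(A)>0$ for all $j\le i$ and $S_j(A)<0$ for all $j>i$. Most sets have no type. The next two lemmas show that forbidding type $0$ gives a missing trace to the sets of all $s$ other types, although each of these types is about as common as type $0$.

\begin{lemma}\label{lem:Type}
Suppose that $F$ has type $i\ge1$, that $|Y|=|F|$, and that $Y\cap F=F\setminus P_i$. Then $Y$ has type $0$.
\end{lemma}
\begin{proof}
For $j\le i$, we have $Y\cap P_j\subseteq P_j\setminus F$, so $S_j(Y)\le-S_j(F)<0$. For $j>i$, we have $Y\setminus P_j\supseteq F\setminus P_j$. Since $|Y|=|F|$, this gives $|Y\cap P_j|\le|F\cap P_j|$, so $S_j(Y)\le S_j(F)<0$.
\end{proof}

\begin{lemma}\label{lem:Prob}
There are absolute constants $c_1,C_1>0$ such that the following holds for large $s$. A uniformly random subset of $[n]$ has each given type with probability at least $c_12^{-s}$, and has type $0$ with probability at most $C_12^{-s}$.
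\end{lemma}
\begin{proof}
Put $S_0=0$ and $\xi_j=S_j-S_{j-1}$. The variables $\xi_j$ are independent, and $\xi_j$ is a sum of $m_j$ independent uniform signs, where $s^{4j}/2\le m_j\le s^{4j}$. Let $b_j=s^{2j+1}$ and $a_j=2s^{2j-1}$, so that $a_j\ge b_1+\dots+b_{j-1}$. Each value of $\xi_j$ has probability at most $m_j^{-1/2}$. This and Hoeffding's inequality give
\[
\Pr(|\xi_j|\le a_j)\le\frac8s,\qquad\Pr(|\xi_j|>b_j)\le2e^{-s^2/2}.
\]
If $a_j<|\xi_j|\le b_j$ for all $j$, then every $S_j$ has the sign of $\xi_j$. So each type has probability at least $2^{-s}(1-9/s)^s$.

If the set has type $0$ and $|\xi_j|\le b_j$ for all $j$, then $\xi_j<-S_{j-1}\le a_j$ for all $j$. So type $0$ has probability at most $2^{-s}(1+8/s)^s+2se^{-s^2/2}$.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem~\ref{thm:Main}]
The gap is always at most $\binom{n-1}{d-1}$. By enlarging $C$, we may therefore assume that $\eps$ is below a suitable absolute constant. Let $s$ be the largest odd integer with $s^{11s}\le1/\eps$. Then $s$ is large, and
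\[
s=\Theta\left(\frac{\log(1/\eps)}{\log\log(1/\eps)}\right).
\]
Put $q=\lceil2^s\log s/(c_1s)\rceil$ and $m=qs^{4s}\le s^{5s}$. Then $m^2\eps\le s^{-s}$. As $\eps\ge1/n$, this implies $m\le n/2$. So we can fix $q$ chains on pairwise disjoint subsets of $[n]$, using $m$ points in total. Define
\[
\cF=\Big\{F\in\binom{[n]}k:\ F\text{ has a positive type in some chain, and has type $0$ in no chain}\Big\}.
\]
If $F\in\cF$ has type $i\ge1$ in some chain, then $F\setminus P_i\notin\cF|_F$ by Lemma~\ref{lem:Type}. Thus no member of $\cF$ is shattered. A shattered $k$-set would have to be a member, so $\cF$ has VC-dimension at most $d$.

By Lemma~\ref{lem:Prob}, a uniformly random subset of $[n]$ violates the conditions on types with probability at most
\[
(1-c_1s2^{-s})^q+qC_12^{-s}=O\Big(\frac{\log s}{s}\Big).
\]
To pass to a uniformly random $k$-set, expose the $m$ points of the chains one at a time. Suppose that $a$ of the first $b<m$ points belong to the set. Then the next point belongs to it with probability $\frac{k-a}{n-b}$, and
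\[
\Big|\frac{k-a}{n-b}-\frac12\Big|=\frac{|2k-n+b-2a|}{2(n-b)}\le\frac{\eps n+m}{n}\le2m\eps .
\]
So the two distributions on these $m$ points have total variation distance at most $2m^2\eps\le2s^{-s}$. Consequently
\[
M_d(n)\ge|\cF|\ge\Big(1-O\Big(\frac{\log s}{s}\Big)\Big)\binom nk\ge\Big(1-O\Big(\frac{(\log\log(1/\eps))^2}{\log(1/\eps)}\Big)\Big)\binom nd .
\]
Finally, $n\le3d$ for small $\eps$, so $\binom nd\le3\binom{n-1}{d-1}$. The second inequality follows.
\end{proof}

\section{Concluding remarks}
We have characterized when the Frankl-Pach bound is asymptotically tight, and we have found the order of $M_d(n)-\binom{n-1}{d}$ uniformly in $n$ and $d$. Two finer questions remain open.

First, the two sides of Theorem~\ref{thm:Main} agree up to a constant factor when $\eps$ is bounded away from zero, but not as $\eps\to0$. At the smallest value of $n$, Proposition~\ref{prop:Eigen} and Theorem~\ref{thm:Main} give
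\[
\Omega(d^{-2})\le1-\frac{M_d(2d+2)}{\binom{2d+2}{d}}\le O\Big(\frac{(\log\log d)^2}{\log d}\Big)
\]
as $d\to\infty$. We suspect that the true order is $1/\log d$.

Second, our argument does not give the sharp coefficient in Theorem~\ref{thm:Second}. For fixed $d\ge3$, is it true that $M_d(n)=\binom{n-1}{d}+(1+o(1))\binom n{d-2}$? For $d=3$, this would follow from the conjecture of Tran and Xu~\cite{TX} that $M_3(n)=\binom{n-1}{3}+n-3$ for large $n$.

\end{document}
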